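\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Drinfel'd Realization at Roots of Unity]
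{Two-parameter Quantum Affine Algebras at Roots of Unity, Drinfel'd Realization and Formal Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B37, 81R50; Secondary 17B67}
\keywords{Quantum affine algebra, Drinfel'd realization, Drinfel'd isomorphism, root of unity, central extension.}

\begin{abstract}
We give a Drinfel'd realization of the two-parameter quantum affine algebra $U_{r,s}(\hg)$ that remains valid when $rs^{-1}$ is a root of unity. It holds in every untwisted type, over any commutative ring in which the first few differences $r^m-s^m$ are invertible. The two central charges of the usual realization are replaced by formal changes of the spectral variable commuting with $z\mapsto rs^{-1}z$. Over a field in which $rs^{-1}$ has order $\ell$, it follows that $U_{r,s}(\hg)$ is free over a central polynomial algebra with one generator in each degree $m\ell\delta$, $m\ne0$, and that the usual realization is the quotient by these generators. For $\mathfrak{sl}_n$ $(n>2)$ and types $D$, $E$, the theorem covers all $r\ne\pm s$ except for $n=3$, $r^2+rs+s^2=0$, where it is false.
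\end{abstract}

\maketitle

\section{Introduction}

\para{1.1} Drinfel'd [Dr] presented quantum affine algebras by currents. For generic $q$, the equivalence of this presentation with the Drinfel'd--Jimbo one was established by Beck [B2], Jing [J] and Damiani [Da1], [Da2]. After the finite types had been studied in [BW] and [BGH], Hu, Rosso and Zhang introduced the two-parameter algebra $U_{r,s}(\widehat{\mathfrak{sl}_n})$, $n>2$, and gave its Drinfel'd isomorphism over $\mathbb Q(r,s)$ [HRZ, Theorem 3.12]. Other types were taken up in [HZ] and [JZ], and Tsymbaliuk [Ts] proved the basis theorem stated in [HRZ]. Martin and Tsymbaliuk [MT] pointed out gaps in the earlier injectivity arguments. They obtained the isomorphism in all untwisted types, for generic parameters, by twisting the one-parameter theorem by a bicharacter.

\para{1.2} The defining relations of $U_{r,s}(\hg)$ also make sense when $rs^{-1}$ is a root of unity, and in positive characteristic. The generic theorems cannot simply be specialized to this situation. Work on integral forms, such as [JJ], or [LTV] in finite type, deals with subalgebras of the generic algebra, which are torsion-free by construction. The affine algebra given by generators and relations turns out to have torsion. Our aim is to find the Drinfel'd realization of this algebra itself.

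\para{1.3} Up to normalization, the usual cross relation reads
\[
(q_i-q_i^{-1})\,[\,x_i^+(z),x^-_{i,l}\,]=(\gamma'z)^l\phi_i^+(z)-(\gamma z)^l\phi_i^-(z).
\]
We replace the linear maps $\gamma'z$ and $\gamma z$, here and in the other relations, by series with central coefficients
\[
\Gamma^+(z)=\gamma'z\Bigl(1+\sum_{m>0}c_mz^{-m}\Bigr),\qquad
\Gamma^-(z)=\gamma z\Bigl(1+\sum_{m>0}c_{-m}z^{m}\Bigr).
\]
The only constraint is that they commute with $z\mapsto rs^{-1}z$, that is, $(r^m-s^m)c_m=0$. Our main result, Theorem 3.5, says that the resulting algebra is isomorphic to $U_{r,s}(\hg)$ and that the $c_m$ satisfy no further relations. For generic parameters all $c_m$ vanish, and we recover the isomorphisms of [HRZ] and [MT]. At a root of unity we obtain the exact kernel of the map onto the usual realization.

\para{1.4} The hypothesis is that $r^m-s^m$ is invertible for $1\le m\le N$, where $N\le 6$ depends on $\g$. Over a field, for simply-laced $\g$ of rank at least $2$, this settles the whole range $r\neq\pm s$: the one excluded case is a true exception (Proposition 3.7). For the other $\g$ we do not decide what happens when $rs^{-1}$ has order at most $N$. Twisted types are not treated.

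The proof uses Beck's generators and his generic theorem [B2]. The passage from one parameter to several is the bicharacter twist of [AST], [HP] and [MT]. The $c_m$ have a classical analogue: in characteristic $p$, loop algebras have additional central extensions given by the differentials $t^{mp-1}dt$ (see [Ka], [Bi]). The main new step is Proposition 3.4, which extracts $\Gamma^\pm$ from the quadratic relations.

\para{1.5} Section 2 defines $U_{r,s}(\hg)$, shows that no torsion occurs in low degrees, and deduces a braid group action in the one-parameter case. Section 3 introduces the realization and states the isomorphism theorem. Section 4 proves it.

\section{Quantum Affine Algebra $U_{r,s}(\hg)$ and Braid Group Action}

\para{2.1} Let $\g$ be a simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$ and highest root $\theta$. Let $(a_{ij})$, $i,j\in I_0=I\cup\{0\}$, be the untwisted affine Cartan matrix, $Q$ its root lattice, and $\delta=\alpha_0+\theta$. Put $b_{ij}=(\alpha_i,\alpha_j)=d_ia_{ij}$, where $\min d_i=1$. Simple reflections are denoted by $\sigma_i$, and $[x,y]_t=xy-tyx$.

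Let $R$ be a commutative ring with units $r,s,q$ such that $q^2=rs^{-1}$. Put $q_i=q^{d_i}$ and assume that each $q_i-q_i^{-1}$ is invertible. Fix an alternating bicharacter $p$ of $Q/\Z\delta$ with values in $R^\times$, and set
\[
\la\alpha,\beta\ra=q^{(\alpha,\beta)}p(\alpha,\beta),\qquad \la i,j\ra=\la\alpha_i,\alpha_j\ra,\qquad p_{ij}=p(\alpha_i,\alpha_j).
\]
The standard two-parameter choice is $p_{ij}=(qs)^{b_{ij}}$ for $i<j$ in $I$. For $\mathfrak{sl}_n$ it gives $\la i,i\ra=rs^{-1}$, $\la i,i+1\ra=r^{-1}$, $\la i+1,i\ra=s$, as in [HRZ]. We allow every $p$ and omit it from the notation.

\begin{defi}
The $R$-algebra $U_{r,s}(\hg)$ is generated by $e_i,f_i$ and commuting invertible elements $\om_i,\om_i'$ $(i\in I_0)$, with relations
\begin{gather*}
\om_je_i\om_j^{-1}=\la i,j\ra e_i,\qquad \om_jf_i\om_j^{-1}=\la i,j\ra^{-1}f_i,\tag{A1}\\
\om'_je_i\om_j'^{-1}=\la j,i\ra^{-1} e_i,\qquad \om'_jf_i\om_j'^{-1}=\la j,i\ra f_i,\tag{A2}\\
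[e_i,f_j]=\delta_{ij}\,\frac{\om_i-\om_i'}{q_i-q_i^{-1}},\tag{A3}\\
\sum_{t=0}^m(-p_{ji})^{t}\qb mt_{q_i}e_i^{m-t}e_je_i^t=0=\sum_{t=0}^m(-p_{ij})^{t}\qb mt_{q_i}f_i^{m-t}f_jf_i^t,\tag{A4}
\end{gather*}
where $i\ne j$ and $m=1-a_{ij}$ in (A4).
\end{defi}

Rescaling $f_i$ turns the denominator in (A3) into $r^{d_i}-s^{d_i}$. We leave out degree operators and square roots of the central elements, which can be adjoined on both sides of our isomorphism. Our hypothesis is
\[
r^m-s^m\in R^\times\quad\text{for }1\le m\le N,\tag{N}
\]
where $N$ is given by the table
\[
\begin{array}{c|c|c|c|c}
\g& A_n\,(n\ge3),\ D_n,\ E_n& A_2& A_1,\ B_n,\,C_n\,(n\ge3),\ F_4& C_2,\ G_2\\ \hline
N&2&3&4&6
\end{array}
\]
Inspection of the affine diagrams shows that, whenever $i\ne j$ and $j\ne k$,
\begin{equation}\label{N}
b_{ii}\le N,\qquad 2|b_{ij}|\le N,\qquad -\bigl(\alpha_i,(1-a_{jk})\alpha_j+\alpha_k\bigr)\le N.
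\end{equation}

\para{2.2} Most of the work is done in the universal one-parameter case. Let $q$ be an indeterminate, $\F=\mathbb Q(q)$, and
\[
\A=\Z[q^{\pm1}]\bigl[(q^{2m}-1)^{-1}:1\le m\le N\bigr].
\]
Thus $[m]_{q_i}$ is a unit if $1\le d_im\le N$. Let $U$ be the algebra of Definition 2.1 for $R=\A$, $r=s^{-1}=q$, $p=1$, modulo $\om_i\om_i'=1$. Write $E_i,F_i,K_i$ for $e_i,f_i,\om_i$. Put $C=K_\delta$ and $U_\F=U\ot_\A\F$. The kernel of $U\to U_\F$ is the torsion of $U$.

There are two antiautomorphisms of $U$. The first, $\tau$, exchanges $E_i$ and $F_i$ and inverts $K_i$ and $q$. The second, $*$, is $\A$-linear, fixes $E_i,F_i$ and inverts $K_i$. We use the adjoint action
\[
\ad E_i(y)=E_iy-K_i^{-1}yK_iE_i,\quad \ad F_i(y)=[F_i,y]K_i^{-1},\quad \ad K_i(y)=K_iyK_i^{-1},
\]
which belongs to the coproduct $\Delta E_i=E_i\ot1+K_i^{-1}\ot E_i$, $\Delta F_i=F_i\ot K_i+1\ot F_i$.

Let $S_{ij}$ be the first sum in (A4). It arises from $E_j$ by applying the commuting operators $[E_i,\cdot\,]_t$ for $t=q_i^{a_{ij}},q_i^{a_{ij}+2},\dots,q_i^{-a_{ij}}$. Hence $S_{ij}=(\ad E_i)^{1-a_{ij}}E_j$, and $S_{ij}$ is also a polynomial in $E_i$ and $\ad E_j(E_i)$.

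The usual proof of the triangular decomposition [Ja, 4.21] works over $\A$. So $U=U^-\ot U^0\ot U^+=U^+\ot U^0\ot U^-$, where $U^0=\A[K_i^{\pm1}]$ and $U^+=\bigoplus_\beta U^+_\beta$ is defined by the relations $S_{ij}=0$. Let $\dot U^+$ and $\dot U^-$ be generated by the $E_i$ and the $F_i$ with $i\in I$, and put $\dot U=\dot U^-U^0\dot U^+$.

\begin{lemm}\label{low}
The $\A$-module $U^+_\beta$ is projective unless $\beta\ge2\delta$.
\end{lemm}

\begin{proof}
(I) Fix $i\in I_0$. Let $V$ be the direct sum, over $j\ne i$, of the Weyl modules for $U_{q_i}(\mathfrak{sl}_2)$ with lowest weight vector $v_{j,0}$ and basis $v_{j,m}=E^{(m)}v_{j,0}$, $0\le m\le -a_{ij}$. All divided powers act on the tensor algebra $\mathsf T(V)$. The algebra generated by the $E_j$ $(j\in I_0)$ subject only to $S_{ij}=0$ $(j\ne i)$ is the Ore extension $\bigoplus_m\mathsf T(V)E_i^m$, in which $E_j=v_{j,0}$ and $\ad E_i$ acts as $E$.

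Each remaining Serre element $S=S_{jk}$ lies in $\mathsf T(V)$. It is killed by $F$, because $[F_i,S_{jk}]=0$ holds before any Serre relation is imposed. If its weight is $-n$, then $E^{(m)}S=0$ for $m>n$, and $[n]_{q_i}!$ is a unit by \eqref{N}. So the ideal $J$ of $\mathsf T(V)$ generated by all $E^mS$ is stable under all divided powers. Put $B^i=\mathsf T(V)/J$. Lusztig's symmetry [L, 5.2] and its inverse are sums of products of divided powers, so they act on $B^i$. Thus, as $\A$-modules,
\begin{equation}\label{B}
U^+=\bigoplus_{m\ge0}B^iE_i^m,\qquad B^i_\beta\cong B^i_{\sigma_i\beta}.
\end{equation}

(II) Let $M=\dot U^+/\sum_{j\in I}\dot U^+E_j^{1-a_{j0}}$. Adjoining $E_0$ to $\dot U^+$ subject only to $S_{j0}=0$ gives the smash product $\mathsf T(M)\ot\dot U^+$. The other relations have degree at least $2$ in $E_0$. So $M\cong\ad\dot U^+(E_0)$, and the part of $U^+$ linear in $E_0$ is $M\ot\dot U^+$. By [Ja, 5.15], $M\ot\F$ has the character of the adjoint representation, shifted by $\delta$.

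(III) Fix a residue field $\Bbbk$ of $\A$. A finitely generated module $P$ satisfies $\dim(P\ot\Bbbk)\ge\operatorname{rank}P$; say that $P$ \emph{jumps} if the inequality is strict. Let $\beta$ be minimal such that $U^+_\beta$ jumps. By \eqref{B} and minimality, $B^i_\beta$ jumps, and so does $U^+_{\sigma_i\beta}$. Hence $(\beta,\alpha_i)\le0$ for all $i$, and $\beta$ is a positive multiple of $\delta$.

If $\beta=\delta$, then by (II) and minimality $M_\delta$ jumps, while each $M_{\delta-\alpha_j}\ot\Bbbk$ is a line. But then $M_\delta=\sum_{j\in I}E_jM_{\delta-\alpha_j}$ gives $\dim(M_\delta\ot\Bbbk)\le|I|=\operatorname{rank}M_\delta$, a contradiction. So jumps occur only in degrees $\ge2\delta$. A finitely generated module with constant fibre dimension over a Noetherian domain is projective.
\end{proof}

For $l\in I_0$, let $L_l\subset U$ be the span of the monomials in the generators in which each of $E_l,F_l$ occurs at most once. By Lemma \ref{low} and the triangular decomposition, $L_l$ is torsion-free. In other words,
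\begin{equation}\label{P}
\textit{an identity between elements of $L_l$ holds in $U$ if it holds in $U_\F$.}
\end{equation}
Since $\ad F_j(E_0)=0$ for $j\in I$, the module $M$ is stable under $\ad\dot U$, and
\begin{equation}\label{L}
L:=\dot UE_0\dot U=M\dot U\cong M\ot_\A\dot U.
\end{equation}

\para{2.3} The extended affine braid group acts on $U_\F$ by diagram automorphisms and Lusztig's operators $T_i$. In the conventions of [B2, 1.3], these commute with $\tau$ and satisfy $T_i^{-1}=*T_i*$, $T_iK_\beta=K_{\sigma_i\beta}$, and
\[
T_iE_i=-F_iK_i,\qquad T_iE_j=\sum_{t=0}^{-a_{ij}}(-1)^{t-a_{ij}}q_i^{-t}E_i^{(-a_{ij}-t)}E_jE_i^{(t)}\quad(j\ne i).
\]
The translations $\varpi_i$ $(i\in I)$ satisfy $\varpi_i(\alpha_j)=\alpha_j-\delta_{ij}\delta$ for $j\in I$, and the $T_{\varpi_i}$ commute in the braid group.

\begin{prop}\label{braid}
The same formulas define an action on $U$, and $T_i(B^i)\subset U^+$. For $i\in I$, the elements $T_{\varpi_i}^{-1}(E_i)$ and $T_{\varpi_i}(F_iK_i^{-1})$ lie in $U^+$, and $T_{\varpi_i}$ fixes $E_j,F_j$ for $j\in I\setminus\{i\}$.
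\end{prop}

\begin{proof}
The formulas have coefficients in $\A$. Substitute them in a defining relation; by $\tau$ we may ignore the Serre relations of the $F_j$. For (A1)--(A3) the result lies in $L_l$ for any $l\ne i$. For $S_{jk}$ with $k\ne i$ it lies in $L_k$. For $S_{ji}$ it lies in $L_l$ for any $l\ne i,j$. So it vanishes by \eqref{P}, except possibly for $S_{ji}$ in type $A_1$.

By [L, 37.2.5] and \eqref{P}, the substitution sends $v_{j,m}$ to a unit multiple of $v_{j,-a_{ij}-m}^*$. In the remaining case the result therefore lies in $(B^i_{\sigma_i\beta})^*$, where $\beta=3\alpha_j+\alpha_i$. This module is torsion-free by \eqref{B} and Lemma \ref{low}. So $T_i$ is well defined, and $T_i(B^i)\subset U^+$.

Since $T_i(L_l)\subset L_l$ for $l\ne i$, principle \eqref{P} applied on generators shows that $*T_i*$ is inverse to $T_i$ and that the braid relations hold. The last assertions are immediate in type $A_1$. In the other types, $T_w(E_j)\in U^+$ if $w\alpha_j>0$, and $T_w(E_j)=E_k$ if $w\alpha_j=\alpha_k$. Indeed, the induction in [Ja, 8.20] reduces this to subalgebras on two nodes, where \eqref{P} applies. Now take $w=\varpi_i^{-1}$, $\varpi_i\sigma_i$ and $\varpi_i$, and use $*$ and $\tau$.
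\end{proof}

\section{Drinfel'd Realization of $U_{r,s}(\hg)$ and Formal Central Charges}

\para{3.1} Return to a general ring $R$. Define commutative rings
\[
Z_0=R[\,c_m:m\in\Z\setminus\{0\}\,]/\bigl((r^m-s^m)c_m\bigr),\qquad Z=Z_0[\gamma^{\pm1},\gamma'^{\pm1}],
\]
and let $\Gamma^\pm(z)$ be the series of 1.3. Then $\Gamma^\pm(q^2z)=q^2\Gamma^\pm(z)$. Below, $\ep$ and $\eta$ are signs, also read as $\pm1$.

The Dynkin diagram of $\g$ is a tree, so we can fix integers $\xi_i$ $(i\in I)$ with $\xi_i-\xi_j\equiv b_{ij}\pmod 2$ whenever $b_{ij}\ne0$. The series $\Gamma_i^\ep(z)=q^{\xi_i}\Gamma^\ep(q^{-\xi_i}z)$ satisfy
\begin{equation}\label{Gam}
\Gamma^\ep_i(q^{b_{ij}}z)=q^{b_{ij}}\,\Gamma^\ep_j(z)\qquad\text{whenever }b_{ij}\ne0.
\end{equation}
Conversely, every family satisfying \eqref{Gam} comes in this way from one series commuting with $z\mapsto q^2z$, because $b_{ii}=2$ for some $i\in I$. Put
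\[
g_{ij}(z,w)=\frac{q^{b_{ij}}z-w}{z-q^{b_{ij}}w},\qquad
G^{\ep\eta}_{ij}(z,w)=\frac{g_{ij}(z,w)}{g_{ij}\bigl(\Gamma^\ep_i(z),\Gamma^\eta_j(w)\bigr)},
\]
the latter computed in $Z((w^{-\eta}))((z^{-\ep}))$. Condition \eqref{Gam} makes its poles cancel.

\begin{lemm}\label{G}
There are series $\Lambda^{\ep\eta}_{ij}(z,w)\in1+z^{-\ep}w^{-\eta}Z[[z^{-\ep},w^{-\eta}]]$ such that $G^{\ep\eta}_{ij}(z,w)=\Lambda^{\ep\eta}_{ij}(z,w)/\Lambda^{\eta\ep}_{ji}(w,z)$.
\end{lemm}

\begin{proof}
We may assume $b=b_{ij}\ne0$. For opposite signs take $\Lambda^{+-}_{ij}=G_{ij}^{+-}$ and $\Lambda_{ij}^{-+}=1$. For $\ep=\eta$ take the difference quotient
\[
\frac{\Gamma^\ep_i(z)^\ep-\Gamma^\ep_i(q^bw)^\ep}{z^\ep-(q^bw)^\ep},
\]
divided by its constant term. It has the required form, since $\Gamma_i^\ep(z)^\ep$ is a unit times $z^\ep$ plus a power series in $z^{-\ep}$. The formula follows from \eqref{Gam} and $g_{ij}(z,w)=((q^bz)^\ep-w^\ep)/(z^\ep-(q^bw)^\ep)$.
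\end{proof}

\begin{defi}
The $Z$-algebra $\hU_{r,s}(\hg)$ is generated by the coefficients of
\[
x_i^\pm(z)=\sum_{k\in\Z}x^\pm_{i,k}z^{-k},\qquad \phi_i^\ep(z)=\sum_{\ep m\ge0}\phi^\ep_{i,m}z^{-m}\qquad(i\in I),
\]
and inverses of $\om_i:=\phi^+_{i,0}$ and $\om'_i:=\phi^-_{i,0}$. The relations are
\begin{gather*}
\phi_i^\ep(z)\phi_j^\eta(w)=G_{ij}^{\ep\eta}(z,w)\,\phi_j^\eta(w)\phi_i^\ep(z),\tag{D1}\\
\phi_i^\ep(z)x_j^+(w)=p_{ji}\,g_{ij}(z,w)\,x_j^+(w)\phi_i^\ep(z),\tag{D2}\\
\phi_i^\ep(z)x_j^-(w)=p_{ij}\,g_{ij}\bigl(\Gamma_i^\ep(z),w\bigr)^{-1}x_j^-(w)\phi_i^\ep(z),\tag{D3}\\
[\,x_i^+(z),x^-_{j,l}\,]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\Bigl(\Gamma_i^+(z)^l\phi_i^+(z)-\Gamma_i^-(z)^l\phi_i^-(z)\Bigr),\tag{D4}\\
\begin{gathered}
(z-q^{\pm b_{ij}}w)\,x_i^\pm(z)x_j^\pm(w)=p_{ij}^{\mp1}(q^{\pm b_{ij}}z-w)\,x_j^\pm(w)x_i^\pm(z),\\
x^\pm_{i,k+1}x^\pm_{i,k}=q^{\pm b_{ii}}x^\pm_{i,k}x^\pm_{i,k+1},
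\end{gathered}\tag{D5}\\
\operatorname{Sym}\sum_{t=0}^m(-p_{ij}^{\mp1})^t\qb mt_{q_i}x^\pm_{i,k_1}\cdots x^\pm_{i,k_{m-t}}\,x^\pm_{j,l}\,x^\pm_{i,k_{m-t+1}}\cdots x^\pm_{i,k_m}=0.\tag{D6}
\end{gather*}
In (D2) and (D3) we expand in powers of $z^{-\ep}$. In (D6), $i\ne j$, $m=1-a_{ij}$, and Sym is the sum over the distinct rearrangements of $(k_1,\dots,k_m)$. We write $\mathcal U_{r,s}(\hg)$ for the quotient by all $c_m$.
\end{defi}

\begin{remark}
The quotient $\mathcal U_{r,s}(\hg)$ is the usual Drinfel'd realization, written without logarithms and with no integer factors in (D5) and (D6). To obtain [HRZ, Definition 3.1], adjoin the degree operators and $\gamma^{1/2},\gamma'^{1/2}$, impose $\gamma\gamma'=rs$, rescale $x_i^-(z)$, and put $\phi^+_{i,m}=\gamma'^{-m}\gamma^{-m/2}\om_i(m)$ and $\phi^-_{i,-m}=\gamma'^{-m/2}\om'_i(-m)$.
\end{remark}

\para{3.2} Let $\hU$ be the one-parameter version over $\A$, with $p=1$, $K_i=\om_i=\om_i'^{-1}$ and $C=\gamma=\gamma'^{-1}$. It has a second presentation, in which neither $\phi_i^\ep$ nor $\Gamma^\ep$ appears. Put
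\[
\Theta_i(k,l)=(q_i-q_i^{-1})[\,x^+_{i,k},x^-_{i,l}\,],\qquad \kappa_{ij}=q^{b_{ij}}-q^{-b_{ij}}.
\]

\begin{prop}\label{real}
The algebra $\hU$ is generated by the $x^\pm_{i,k}$, commuting elements $K_i^{\pm1}$ and central elements $C^{\pm1}$, with defining relations {\rm(D5)}, {\rm(D6)} and
\begin{gather*}
\begin{gathered}
K_ix^\pm_{j,k}K_i^{-1}=q^{\pm b_{ij}}x^\pm_{j,k},\qquad[\,x^+_{i,k},x^-_{j,l}\,]=0\quad(i\ne j),\\
\Theta_i(k,-k)=C^kK_i-C^{-k}K_i^{-1},
\end{gathered}\tag{R1}\\
h_i^\ep:=\ep\,(C^kK_i)^{-\ep}\,\Theta_i(k+\ep,-k)\ \text{ is independent of }k,\tag{R2}\\
[\,h_i^\ep,x^+_{j,k}\,]=\ep\kappa_{ij}\,x^+_{j,k+\ep},\qquad[\,h_i^\ep,x^-_{j,k}\,]=-\ep\kappa_{ij}\,Cx^-_{j,k+\ep}.\tag{R3}
\end{gather*}
\end{prop}

\begin{proof}
Let $\mathcal U^\circ$ be the algebra so presented. Since $c_{\pm1}=0$, relations (R1)--(R3) follow from the first two coefficients of (D2)--(D4). The resulting map $\mathcal U^\circ\to\hU$ is onto, by (D4) with $l=0,1$. It remains to find in $\mathcal U^\circ$ series $\phi_i^\ep$ and central series $\Gamma_i^\ep$, with the prescribed leading terms, that satisfy \eqref{Gam} and (D1)--(D4).

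Split $\Theta_i=\Theta_i^+-\Theta_i^-$ by setting
\[
\Theta^\ep_i(k,l)=\begin{cases}\ep\,\Theta_i(k,l)&\text{if }\ep(k+l)>0,\\ (C^kK_i)^\ep&\text{if }k+l=0,\\ 0&\text{otherwise.}\end{cases}
\]
Put $\Theta^\ep_{i,l}(z)=\sum_k\Theta_i^\ep(k,l)z^{-k}$ and $\Theta_i^\ep[z,y]=\sum_l\Theta^\ep_{i,l}(z)y^{-l}$. Each $\Theta^\ep_{i,l}(z)$ is an invertible Laurent series in $z^{-\ep}$. Write $b=b_{ij}$.

(I) We claim that
\begin{align}
(z-q^bw)\,\Theta_i^\ep[z,y]\,x_j^+(w)&=(q^bz-w)\,x_j^+(w)\,\Theta_i^\ep[z,y],\label{T1}\\
(q^by-w)\,\Theta_i^\ep[z,y]\,x_j^-(w)&=(y-q^bw)\,x_j^-(w)\,\Theta_i^\ep[z,y].\label{T2}
\end{align}
Consider
\[
D(k,l,n)=[\,\Theta_i(k+1,l),x^+_{j,n}\,]_{q^b}+[\,x^+_{j,n+1},\Theta_i(k,l)\,]_{q^b}.
\]
If $j\ne i$, bracketing (D5) with $x^-_{i,l}$ gives $D=0$. If $j=i$, the second relation of (D5) gives $D(n,l,n)=0$ in the same way. Moreover,
\[
D(k,-k,n)=C^kK_i\bigl([h_i^+,x^+_{i,n}]-\kappa_{ii}x^+_{i,n+1}\bigr)=0,
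\]
and (R3) gives
\[
[h_i^\ep,D(k,l,n)]=\ep\kappa_{ii}\bigl(D(k+\ep,l,n)-CD(k,l+\ep,n)+D(k,l,n+\ep)\bigr).
\]
Here $\kappa_{ii}$ is a unit by \eqref{N}. Suppose $D$ vanishes for $k+l=t$. Then, for fixed $n$, the $D(k,l,n)$ with $k+l=t+\ep$ agree up to powers of $C$, and the one with $k=n$ is zero. By induction $D=0$.

Define $D^\pm$ like $D$, using $\Theta_i^\pm$. Then $D^+=D^-$. By (R1), $D^+=0$ for $k+l<0$ and $D^-=0$ for $k+l\ge0$. So both vanish, which is \eqref{T1}. The assignment $x^\pm_{i,k}\mapsto x^\mp_{i,k}$, $K_i\mapsto K_i$, $C\mapsto C^{-1}$ is an antiautomorphism of $\mathcal U^\circ$. It sends $h_i^\ep$ to $C^{-1}h_i^\ep$ and $\Theta_i^\ep(k,l)$ to $\Theta_i^\ep(l,k)$, and it turns \eqref{T1} into \eqref{T2}.

(II) We claim next that
\begin{multline}\label{T3}
(z-q^bz')(q^by-y')\,\Theta_i^\ep[z,y]\,\Theta_j^\eta[z',y']\\
=(q^bz-z')(y-q^by')\,\Theta_j^\eta[z',y']\,\Theta_i^\ep[z,y].
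\end{multline}
Let $P^\eta$ be the difference of the two sides. By \eqref{T1} and \eqref{T2}, $P^+=P^-$. Grade by total degree in $z',y'$. Then $P^+$ lives in degrees $\le2$ and $P^-$ in degrees $\ge0$. The degree $2$ part of $P^+$ and the degree $0$ part of $P^-$ vanish, because $K_j$ commutes with $\Theta_i^\ep$. The degree $1$ part of $P^+$ is
\[
q^by'K_j\Bigl(\sum_{k\in\Z}(Cy'/z')^k\Bigr)\Bigl(\kappa_{ij}(z-Cy)\,\Theta_i^\ep[z,y]-\bigl[h_j^+,\Theta_i^\ep[z,y]\bigr]\Bigr).
\]
Now $[h_j^+,\Theta_i(k,l)]=\kappa_{ij}(\Theta_i(k+1,l)-C\Theta_i(k,l+1))$ by (R3). The same identity is evident for $\Theta_i^+$ when $k+l<0$, and for $\Theta_i^-$ when $k+l\ge0$. So it holds for both, and the degree $1$ part vanishes too. This proves \eqref{T3}.

(III) Take $\ep=\eta$ and $b\ne0$, and drop the superscripts. The coefficient of $y^{-l}y'^{-n}$ in \eqref{T3} is, up to a monomial, an identity of power series in $z^{-\ep},z'^{-\ep}$. We may therefore set $z=q^bz'$. The left side vanishes and $q^{2b}-1$ is a unit, so
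\begin{equation}\label{T4}
\Theta_{i,l+1}(q^bz)\,\Theta_{i,l}(q^bz)^{-1}=q^b\,\Theta_{j,n}(z)^{-1}\Theta_{j,n+1}(z)\qquad(l,n\in\Z).
\end{equation}
The case $j=i$ shows that $\Gamma_i:=\Theta_{i,l}^{-1}\Theta_{i,l+1}$ and $\widetilde\Gamma_i:=\Theta_{i,l+1}\Theta_{i,l}^{-1}$ do not depend on $l$. Both have leading term $C^{-\ep}z$.

Let $j$ be arbitrary again. By \eqref{T1}, $\Theta_{i,l}(z)x_j^+(w)\Theta_{i,l}(z)^{-1}$ is independent of $l$. By \eqref{T2},
\[
\bigl(q^b\widetilde\Gamma_i(z)-w\bigr)\,\Theta_{i,l}(z)x_j^-(w)\Theta_{i,l}(z)^{-1}=x_j^-(w)\bigl(\widetilde\Gamma_i(z)-q^bw\bigr).
\]
The first factor is invertible in $\mathcal U^\circ[w^{\pm1}]((z^{-\ep}))$, so this conjugate is also independent of $l$. Hence $\Gamma_i$ commutes with all $x_j^\pm(w)$. It commutes with the $K_j$, so it is central and equals $\widetilde\Gamma_i$.

Put $\phi_i^\ep=\Theta^\ep_{i,0}$. Then $\Theta^\ep_{i,l}=(\Gamma_i^\ep)^l\phi_i^\ep$, which is (D4). Identities \eqref{T4}, \eqref{T3}, \eqref{T1} and \eqref{T2} become \eqref{Gam}, (D1), (D2) and (D3), respectively.
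\end{proof}

The proof did not use (D6). The new presentation also shows that $\hU$ has an antiautomorphism $\tau$ that inverts $q,K_i,C$ and sends $x^\pm_{i,k}$ to $x^\mp_{i,-k}$. It satisfies $\tau(h_i^+)=C^{-1}h_i^-$.

\para{3.3} Choose $i_1,\dots,i_h\in I$ such that every $\beta_t=\alpha_{i_1}+\dots+\alpha_{i_t}$ is a root and $\beta_h=\theta$. Starting from $x^-_{\beta_1}=x^-_{i_1,1}$ and $x^+_{\beta_1}=x^+_{i_1,-1}$, define in $\hU_{r,s}(\hg)$
\[
x^-_{\beta_t}=[\,x^-_{i_t,0},x^-_{\beta_{t-1}}]_{\la\alpha_{i_t},\beta_{t-1}\ra},\qquad
x^+_{\beta_t}=[\,x^+_{\beta_{t-1}},x^+_{i_t,0}]_{\la\beta_{t-1},\alpha_{i_t}\ra^{-1}}.
\]
For $\mathfrak{sl}_n$ and $i_t=t$, the $x_\theta^\mp$ are the brackets used in [HRZ, Theorem 3.12].

\begin{theorem}[{\bf Drinfel'd Isomorphism}]\label{main}
Let $\g$ be any simple Lie algebra and let $R$ satisfy {\rm(N)}.

{\rm(i)} There are a unit $a\in R$ and an algebra isomorphism $\Psi:U_{r,s}(\hg)\to\hU_{r,s}(\hg)$ given, for $i\in I$, by
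\begin{align*}
e_i&\longmapsto x^+_{i,0},& f_i&\longmapsto x^-_{i,0},\\
\om_i&\longmapsto\om_i,&\om_i'&\longmapsto\om_i',\\
\om_0&\longmapsto\gamma'^{-1}\om_\theta^{-1},&\om_0'&\longmapsto\gamma^{-1}\om_\theta'^{-1},\\
e_0&\longmapsto x^-_\theta\,\gamma'^{-1}\om_\theta^{-1},& f_0&\longmapsto a\,\gamma^{-1}\om_\theta'^{-1}\,x^+_\theta.
\end{align*}

{\rm(ii)} The ring $Z_0$ embeds in $\hU_{r,s}(\hg)$, and $\hU_{r,s}(\hg)\cong Z_0\ot_R\mathcal U_{r,s}(\hg)$ as a $Z_0$-module.
\end{theorem}

\begin{coro}
Let $R$ be a field in which $rs^{-1}$ has finite order $\ell>N$. The elements $\Psi^{-1}(c_{m\ell})$, $m\in\Z\setminus\{0\}$, are central and algebraically independent, and $U_{r,s}(\hg)$ is free over the algebra they generate. They have degrees $m\ell\delta$ and generate the kernel of the surjection $U_{r,s}(\hg)\to\mathcal U_{r,s}(\hg)$.\hfill\qed
\end{coro}

Relation (D4) makes these elements explicit. For instance, for any $i\in I$,
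\[
c_\ell=q^{-\ell\xi_i}(q_i-q_i^{-1})\,\om_i^{-1}\bigl(\gamma'^{-1}[\,x^+_{i,\ell-1},x^-_{i,1}\,]-[\,x^+_{i,\ell},x^-_{i,0}\,]\bigr).
\]

Over a field with $r\ne\pm s$, and for simply-laced $\g$ of rank at least $2$, condition (N) excludes a single case. The theorem fails there.

\begin{prop}\label{exc}
Let $\g=\mathfrak{sl}_3$ and let $R$ be a field in which $rs^{-1}$ has order $3$. No homomorphism given by the formulas of Theorem \ref{main}\,{\rm(i)} is injective.
\end{prop}

\section{Proof of the Drinfel'd Isomorphism Theorem}

\para{4.1} Until 4.5 we work with $U$ and $\hU$ over $\A$. Choose signs $o(i)$ that alternate on adjacent nodes of $I$. Following [B2], define in $U$
\begin{equation}\label{x}
x^+_{i,k}=o(i)^kT_{\varpi_i}^{-k}(E_i),\qquad x^-_{i,k}=o(i)^kT_{\varpi_i}^{k}(F_i).
\end{equation}
Let $\mathcal N^\pm$ be the $\A$-subalgebra of $U_\F$ generated by the images of the $x^\pm_{i,k}$. We use two known facts about the generic algebra.

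\smallskip
(G1) In $U_\F$, the elements \eqref{x} satisfy Drinfel'd's relations, that is, the relations of $\hU$ with all $c_m=0$ [B2, Theorem 4.7].

\smallskip
(G2) Multiplication gives $U_\F\cong\F\mathcal N^-\ot H_\F\ot\F\mathcal N^+$, where $H_\F$ has as a basis the ordered monomials in $C^{\pm1}$, the $K_i^{\pm1}$ and the $\phi^\ep_{i,m}$ with $m\neq0$. For fixed $i$, the ordered monomials in the $x^-_{i,k}$ are linearly independent ([B1], [B2]; see also [H, Theorem 3.2]).

\smallskip
Let $H$ be the $Z$-algebra generated by the $\phi^\ep_{i,m}$ subject to (D1) and $\om_i\om_i'=1$, where now $Z=Z_0[C^{\pm1}]$. We shall deduce Theorem \ref{main} from the following three theorems.

\begin{theorem}\label{th1}
There is an epimorphism $\Phi:\hU\to U$ that sends $x^\pm_{i,k},K_i,C$ to the elements of the same name.
\end{theorem}

\begin{theorem}\label{th2}
The map $\Phi$ is injective.
\end{theorem}

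\begin{theorem}\label{th3}
The ordered monomials in the $K_i^{\pm1}$ and the $\phi^\ep_{i,m}$, $m\ne0$, form a $Z$-basis of $H$, and $\hU\cong\mathcal N^-\ot_\A H\ot_\A\mathcal N^+$ by multiplication.
\end{theorem}

\para{4.2} {\it Proof of Theorem \ref{th1}.} We check the relations of Proposition \ref{real}. Up to the sign $o(i)$, the automorphism $T_{\varpi_i}^{-1}$ sends $x^\pm_{i,k}$ to $x^\pm_{i,k\pm1}$. It sends $K_i$ to $CK_i$ and fixes $x^\pm_{j,k}$ for $j\ne i$. We call these automorphisms and their inverses \emph{shifts}. They yield (R1) from the relations of $U$.

By Proposition \ref{braid}, $x^\pm_{i,1}\in L$ and $x^\pm_{i,-1}\in\tau L$. Since $L+\tau L\subset L_0$, (G1) and \eqref{P} give the following identities in $U$: the equality of the expressions in (R2) for $k=0$ and $k=-\ep$; relation (R3) for $k=0$; and the instances of (D5) involving only the modes $0$ and $1$. Applying shifts gives (R2), so that shifts fix $h_i^\ep$. It then gives (R3), and (D5) for $i\ne j$.

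By $\tau$ it suffices to prove the remaining relations for $x^+$. Send $z_1^kz_2^l$ to $x^+_{i,k}x^+_{i,l}$. Relation (D5) for $i=j$ says that $(z_1-q^{b_{ii}}z_2)f$ goes to zero for every symmetric Laurent polynomial $f$. This holds for $f=1$. Shifts multiply $f$ by $(z_1z_2)^{\pm1}$, and $\kappa_{ii}^{-1}[h_i^+,\cdot\,]$ multiplies it by $z_1+z_2$. So it holds for all $f$. In particular \eqref{T1} holds in $U$.

Likewise, (D6) is a family of relations depending linearly on a Laurent polynomial $f(z_1,\dots,z_m,w)$ symmetric in the $z_t$. It holds for $f=1$. Consider the ring of multipliers preserving the set of $f$ for which it holds. By shifts, this ring contains $w^{\pm1}$ and $(z_1\cdots z_m)^{\pm1}$. Conjugation by $\Theta^+_{i,0}(u)$ multiplies $f$ by $g_{ij}(u,w)\prod_tg_{ii}(u,z_t)$. So the ring contains the coefficients of
\[
\prod_{t=1}^m\frac{1-q^{-b_{ii}}z_t/u}{1-q^{b_{ii}}z_t/u}.
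\]
Let $\mathsf e_n$ be the elementary symmetric polynomials in the $z_t$. The coefficient of $u^{-n}$ is $\pm(q^{nb_{ii}}-q^{-nb_{ii}})\mathsf e_n$ plus a polynomial in $\mathsf e_1,\dots,\mathsf e_{n-1}$. For $n<m$ we have $nb_{ii}\le2|b_{ij}|\le N$, so the scalar is a unit. Thus the ring contains every $f$, and (D6) holds. Hence $\Phi$ exists, and it commutes with $\tau$.

Let $\mathcal B$ be the group generated by the $T_j$, $j\in I$. It preserves $\dot U$ and $L$.

\begin{lemm}\label{b}
There are $\mathbf b\in\mathcal B$ and $k\in I$ with $\mathbf b(E_0)=\pm x^+_{k,1}$. Unless $\g$ is $A_1$, $A_2$ or $G_2$, we may also require that $\mathbf b(E_j)\in\{E_l:l\in I\setminus\{k\}\}$ for every neighbour $j$ of $0$.
\end{lemm}

\begin{proof}
If $\varpi_k$ is minuscule, then $\varpi_k=\pi w$, with $w$ in the finite Weyl group and $\pi$ a diagram automorphism such that $\pi(0)=k$. Take $\mathbf b=T_w^{-1}=T_{\varpi_k}^{-1}\pi$. Outside types $A_1$ and $A_2$, a minuscule node can be chosen not adjacent to $0$, and this gives the second assertion.

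In types $E_8,F_4,G_2$, let $k$ be the neighbour of $0$ and $l$ the other neighbour of $k$. Then $T_{\varpi_k}=T_0T_{\sigma_\theta}$. Take $\mathbf b=T_{\sigma_\theta}^{-1}T_kT_l=T_{\varpi_k}^{-1}T_0T_kT_l$. The operator $T_0T_kT_l$ sends $E_0$ to $E_k$ and, outside type $G_2$, sends $E_k$ to $E_l$.
\end{proof}

Consequently
\begin{equation}\label{Lx}
L=\mathbf b(L)=\dot Ux^+_{k,1}\dot U.
\end{equation}
So $E_0$ lies in the image of $\Phi$, and by $\tau$ so does $F_0$. \hfill$\Box$

\para{4.3} {\it Proof of Theorem \ref{th2}.} The zero modes give a homomorphism $\dot U\to\hU$ whose composite with $\Phi$ is the inclusion. So we regard $\dot U$ as a subalgebra of $\hU$. Write the adjoint action with a dot, and put
\[
X_i=x^+_{i,1},\qquad Y_i=x^-_{i,1}K_i^{-1}C.
\]
Relations (R1)--(R3), (D5) and (D6) give, for $i,j\in I$,
\begin{equation}\label{M1}
\begin{gathered}
E_j\cdot h_i^+=-\kappa_{ij}X_j,\qquad F_j\cdot h_i^+=\kappa_{ij}Y_j,\\
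E_j\cdot Y_i=-F_j\cdot X_i=\delta_{ij}\,h_i^+/(q_i-q_i^{-1}),
\end{gathered}
\end{equation}
and
\begin{equation}\label{M2}
E_i\cdot X_i=0,\qquad E_i\cdot X_j=-E_j\cdot X_i,\qquad E_i^{1-a_{ij}}\cdot X_j=0\quad(i\ne j).
\end{equation}
The relations \eqref{M2} also hold with $F,Y$ in place of $E,X$. Put
\[
\M^-=\sum_i\dot U^-\cdot Y_i,\qquad\M^0=\sum_i\A h_i^+,\qquad\M^+=\sum_i\dot U^+\cdot X_i.
\]
By \eqref{M1}, their sum $\M$ is the $\dot U$-module generated by the $X_i$. In this subsection weights are taken modulo $\delta$, and $M=M^-\oplus M^0\oplus M^+$ according to the sign of the weight.

\begin{lemm}\label{MM}
The map $\Phi$ restricts to an isomorphism $\M\to M$.
\end{lemm}

\begin{proof}
For $u\in U^+$ write $F_j\cdot u=\partial_j(u)+\partial'_j(u)K_j^{-2}$ with $\partial_j(u),\partial_j'(u)\in U^+$. Let $j\in I$. Then $\partial_j'$ kills $M$ and acts on $M\ot\dot U^+$ as $1\ot\partial_j'$. By Proposition \ref{braid} and \eqref{M1}, $\Phi$ sends $X_i$, $Y_i$ and $h_i^+$ into $U^+$. So $\partial_j'\Phi(X_i)=0$. The common kernel of the $\partial_j'$ in $\dot U^+\ot\F$ consists of scalars [L, 1.2.15], and $M\ot\dot U^+$ is torsion-free. Hence $\Phi(X_i)\in M$ and $\Phi(\M)\subset M$. By \eqref{Lx}, $L=\Phi(\M)\dot U$. So $\Phi(\M)=M$ by \eqref{L}.

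A surjection from an $\A$-module with $n$ generators onto one of rank $n$ is bijective. This settles $\M^0$, and also the case $|I|=1$. Let $|I|\ge2$, and let $P$ be the $\dot U^+$-module with generators $X_i$ and relations \eqref{M2}. We have surjections $P\to\M^+\to M^+$.

The composite is bijective in every weight $\le(1-a_{ij})\alpha_i+\alpha_j$, for $i\ne j$ in $I$. Indeed, $P_{m\alpha_i}=0$ for $m\ge2$. Also $P_{m\alpha_i+\alpha_j}$ is spanned by $E_i^mX_j$, which is zero unless $m\alpha_i+\alpha_j$ is a root.

Let the $E_i$ act on $\widetilde M=M^-\oplus M^0\oplus P$, using $M_{\alpha_i}\cong P_{\alpha_i}$ to pass from $M^0$ to $P$. The surjection $\widetilde M\to M$ commutes with these operators. The Serre relations hold on $P$. They hold on $M^-\oplus M^0$ too, because $S_{ij}$ maps it into weights in which $\widetilde M\to M$ is injective. So $\widetilde M$ is a $\dot U^+$-module, generated by $E_0$. The weight of $E_j^{1-a_{j0}}\cdot E_0$ is not positive, so this vector vanishes in $\widetilde M$. By the definition of $M$, the map $\widetilde M\to M$ is bijective. Hence $P\cong\M^+\cong M^+$.

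Finally, the relations for $F,Y$ give surjections $P\to\M^-\to M^-$. They are bijective, since $P$ is torsion-free and has the same rank as $M^-$.
\end{proof}

By \eqref{L}, $\Phi$ restricts to an isomorphism of $\dot U$-bimodules $\M\dot U\to L$. Its inverse and the $\tau$-conjugate of that inverse define a homomorphism from the tensor algebra
\[
\psi:\mathsf T_{\dot U}(L\oplus\tau L)\longrightarrow\hU.
\]
Its image contains $\dot U$ and the $h_i^\ep$, so it is onto by (R3). The composite $\mu=\Phi\psi$ is the multiplication map to $U$. We must show that $\psi(\ker\mu)=0$.

The group $\mathcal B$ acts on the tensor algebra, compatibly with $\mu$. Let $J^+$ be the kernel of $\mu$ on $\mathsf T_{\dot U}(L)$. By the triangular decomposition, $J^+$ is generated by the $S_{0j}$ with $j$ adjacent to $0$. The ideal $\ker\mu$ is generated by $J^+$, $\tau J^+$ and
\[
\rho=[E_0,F_0]-(K_0-K_0^{-1})/(q_0-q_0^{-1}).
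\]
As $J^+$, $\tau J^+$ and $\ker\mu$ are $\mathcal B$-stable, we may replace $\rho$ by $\mathbf b\rho$. Independently, we may replace the family $(S_{0j})$ by $(\mathbf bS_{0j})$.

The equation $\psi(\mathbf b\rho)=0$ is the formula for $\Theta_k(1,-1)$ in (R1). Outside types $A_1,A_2,G_2$, the equation $\psi(\mathbf bS_{0j})=0$ is an instance of (D6), by Lemma \ref{b}. In these three types we show that $\psi(S_{0j})$, or $\psi(\mathbf bS_{0j})$, lies in the $\A$-span of elements whose images in $U_\F$ are linearly independent. Since $\Phi$ kills it, it is then zero.

\smallskip
{\it Type $A_1$.} Here $\psi(E_0)\in\A Y_1$ and $\psi(E_1\cdot E_0)\in\A h_1^+$. So $\psi(S_{01})$ is a multiple of $[Y_1,[Y_1,h_1^+]]_{q^2}$. By (R3) and (D5), it is a multiple of $x^-_{1,1}x^-_{1,2}K_1^{-2}C^3$.

\smallskip
{\it Type $A_2$.} Here $\psi(E_0)\in\A F_1\cdot Y_2$ and $\psi(E_1\cdot E_0)\in\A Y_2$. Put $x=x^-_{2,1}$. Up to an invertible factor from $U^0$, $\psi(S_{01})$ is a combination of $x^2F_1$, $xF_1x$ and $F_1x^2$. Relation (D6) eliminates the last of these. The first two are independent, as a shift carries them to $F_2^2F_1$ and $F_2F_1F_2$. The case of $S_{02}$ is symmetric.

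\smallskip
{\it Type $G_2$.} Let $\alpha_1$ be long. Then $\mathbf b=T_1^{-1}T_2^{-1}T_1^{-1}$. The element $S_{01}$ is a combination of the two products of $E_0$ and $T_1E_0$. Under $\mathbf b$ these factors become $\pm x^+_{1,1}$ and $T_1^{-1}E_0\in\A E_1\cdot E_0$. The latter has weight $-\alpha_1-3\alpha_2$, so $\psi$ sends it to a multiple of
\[
F_2^3\cdot Y_1=y\,K_1^{-1}K_2^{-3}C,\qquad y\in\sum_t\A F_2^tx^-_{1,1}F_2^{3-t}.
\]
Up to an invertible factor, $\psi(\mathbf bS_{01})$ is thus a combination of $yx^+_{1,1}$ and the $F_2^t\Theta_1^+(1,1)F_2^{3-t}$. By \eqref{T2} and (D5), the latter are combinations of
\[
x^-_{2,k_1}x^-_{2,k_2}x^-_{2,k_3}\,\Theta_1^+(1,l),\qquad k_1\le k_2\le k_3,\quad l\in\{-1,0,1\}.
\]
These elements and $yx^+_{1,1}$ are independent in $U_\F$, by (G2). \hfill$\Box$

\para{4.4} {\it Proof of Theorem \ref{th3}.} (I) By Lemma \ref{G}, the $K_i$ are central in $H$. Give $\phi^\ep_{i,m}$ degree $|m|$. Then (D1) expresses each commutator by terms of lower degree, so the ordered monomials span $H$.

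For independence, take series $P_i^\ep(z)\in1+z^{-\ep}\mathcal R[[z^{-\ep}]]$, where $\mathcal R$ is the polynomial ring over $Z[K_i^{\pm1}]$ in their coefficients. Let $\lambda_i^\ep(z)$ be the substitution $P_j^\eta(w)\mapsto\Lambda^{\ep\eta}_{ij}(z,w)P_j^\eta(w)$. These substitutions commute. So the operators $K_i^\ep P_i^\ep(z)\lambda_i^\ep(z)$ on $\mathcal R$ satisfy (D1). An ordered monomial applied to $1$ gives a unit times the corresponding monomial of $\mathcal R$, plus terms of lower degree. This proves the first assertion.

(II) Let $\mathcal U'$ be defined like $\hU$, but without (D5) and (D6). Let $\mathcal X^+$ and $\mathcal X^-$ be the $H$-bimodules over $Z$ generated by the $x^+_{j,k}$ and the $x^-_{j,k}$, subject to (D2) and (D3) respectively. Multiplications by the series in these relations are invertible and commute with each other, so they respect (D1). Hence $\mathcal X^\pm$ is free on its generators, on either side.

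Multiplication by $y$ acts on $\sum_l\Gamma_j^\eta(z)^l\phi_j^\eta(z)y^{-l}$ as multiplication by $\Gamma_j^\eta(z)$. By (D1), conjugation by $\phi_i^\ep(u)$ therefore multiplies this series by $g_{ij}(u,z)/g_{ij}(\Gamma_i^\ep(u),y)$. It has the same effect on $x_j^+(z)x_j^-(y)$ and $x_j^-(y)x_j^+(z)$. So (D4) defines a bimodule map
\[
\mathcal X^+\ot_H\mathcal X^-\longrightarrow(\mathcal X^-\ot_H\mathcal X^+)\oplus H.
\]
This rewriting rule has no overlaps. The diamond lemma for bimodules [Be, \S6] gives $\mathcal U'=\mathcal F^-\ot_\A H\ot_\A\mathcal F^+$, where $\mathcal F^\pm$ is the free $\A$-algebra on the $x^\pm_{j,k}$.

(III) Let $\mathcal J^\pm$ be the kernel of $\mathcal F^\pm\to\mathcal N^\pm$. In $\mathcal U'$, let $\Theta_i^\ep(k,l)$ be the coefficient of $z^{-k}$ in $\Gamma_i^\ep(z)^l\phi_i^\ep(z)$. For $f\in\mathcal F^+$, relations (D2) and (D4) give
\[
f\,\phi_i^\ep(z)=\phi_i^\ep(z)\sum_{m\ge0}A^\ep_{i,m}(f)z^{-\ep m},\qquad
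[f,x^-_{i,l}]=\sum_{\ep,k}\Theta_i^\ep(k,l)\,D^\ep_{i,k}(f).
\]
Here $A^\ep_{i,m}$ and $D^\ep_{i,k}$ are $\A$-linear operators on $\mathcal F^+$ that do not depend on $l$. The same formulas hold in $U_\F$. By (G2), with $l$ chosen so that $\ep(k+l)\ge0$, these operators preserve $\mathcal J^+$. Hence $\mathcal F^-H\mathcal J^+$ is a two-sided ideal of $\mathcal U'$. So is $\mathcal J^-H\mathcal F^+$, by the same argument with (D3) and with the roles of $k$ and $l$ exchanged.

The quotient by these two ideals is $\mathcal N^-\ot H\ot\mathcal N^+$, and (D5), (D6) hold in it. It remains to show that $\mathcal J^\pm$ maps to zero in $\hU\cong U$. By $\tau$ it is enough to treat $\mathcal J^+$.

(IV) Let $\mathcal T$ be the torsion submodule of $U^+$. It is an ideal of $U^+$, stable under all $\partial_j,\partial_j'$, and it lies in positive degrees. So $\mathfrak t=U^-U^0\mathcal T$ is an ideal of $U$ with $\mathfrak t\cap U^-U^0=0$. By \eqref{B}, $\mathcal T$ is generated as a right ideal by the torsion of $B^i$. Since $T_i(B^i)\subset U^+$, we get $T_i(\mathfrak t)\subset\mathfrak t$. Thus $T=\prod_{i\in I}T_{\varpi_i}$ maps $\mathfrak t$ into itself.

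By Proposition \ref{braid}, \eqref{M1} and (R3), we have $x^+_{i,k}\in U^+$ for $k\ge0$ and $x^+_{i,k}\in U^-U^0$ for $k<0$. Let $f\in U$ be the image of an element of $\mathcal J^+$; it is torsion. For large $n$, we have $T^{-n}f\in\mathcal T$ and $T^nf\in U^-U^0$. Hence $T^nf\in\mathfrak t\cap U^-U^0=0$, and $f=0$. \hfill$\Box$

\para{4.5} {\it Proof of Theorem \ref{main}.} We first compute $\Phi^{-1}(E_0)$. Let $\beta$ and $\beta+\alpha_j$ be positive roots of $\g$. Both $E_jF_j$ on $M_{-\beta}$ and $F_jE_j$ on $M_{-\beta-\alpha_j}$ act by a scalar $[m]_{q_j}[n]_{q_j}$ with $1\le d_jm,\,d_jn\le\max d_i$. This scalar is a unit. By Lemma \ref{MM}, $\Phi(Y_{i_1})$ generates $M_{-\alpha_{i_1}}$. So the image of
\[
F_{i_h}\cdots F_{i_2}\cdot Y_{i_1}=x^-_\theta K_\theta^{-1}C
\]
generates $M_{-\theta}=\A E_0$. Together with $\tau$, this gives the formulas of (i) in the one-parameter case, up to unit factors for $E_0$ and $F_0$.

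Extend scalars along $\A\to R$, which exists by (N). Let $\mathbb T$ be the $R$-algebra with invertible generators $u_i,v_i$ $(i\in I_0)$ and relations
\[
u_ju_i=p_{ij}u_iu_j,\qquad v_jv_i=p_{ij}^{-1}v_iv_j,\qquad u_iv_j=v_ju_i.
\]
It is graded by $Q\oplus Q$, with $\deg u_i=(\alpha_i,0)$ and $\deg v_i=(0,\alpha_i)$. Let $u_\delta,v_\delta$ be the monomials of degrees $(\delta,0),(0,\delta)$ given by one and the same word. They are central. Consider the elements
\begin{gather*}
e_i=E_i\ot u_i,\quad f_i=F_i\ot v_i,\quad\om_i=K_i\ot u_iv_i,\quad\om_i'=K_i^{-1}\ot u_iv_i,\\
x^+_{i,k}\ot u_iu_\delta^k,\qquad x^-_{i,k}\ot v_iv_\delta^{-k},\qquad\phi^\ep_{i,m}\ot u_iv_iu_\delta^m,\qquad c_m\ot u_\delta^m,\\
\gamma=C\ot(u_\delta v_\delta)^{-1},\qquad\gamma'=C^{-1}\ot(u_\delta v_\delta)^{-1}.
\end{gather*}
Give each left factor the degree of its right factor modulo $Q'=\{(2\beta,2\beta):\beta\in Q\}$. The relations of $U$ and $\hU$ are homogeneous. So is $\Phi$, since $T_i$ acts on degrees by $\sigma_i\oplus\sigma_i$.

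For an algebra $B$ with such a grading, put
\[
B^\sharp=\bigoplus_{\lambda\in Q\oplus Q}B_{\lambda+Q'}\ot\mathbb T_\lambda\subset B\ot\mathbb T.
\]
This construction is exact. If $B$ is free on homogeneous generators, then $B^\sharp$ is the smash product of the free algebra on their lifts with $\mathbb T_{Q'}=R[(u_iv_i)^{\pm2}]$. Hence a homogeneous presentation of $B$ lifts to a presentation of $B^\sharp$.

In our two algebras, the lifts of $\om_i\om_i'=1$ and $\gamma\gamma'=1$ only express the generators of $\mathbb T_{Q'}$ through the others. The remaining relations lift to (A1)--(A4) and (D1)--(D6), and these imply the smash product relations. So $U^\sharp=U_{r,s}(\hg)$ and $\hU^\sharp=\hU_{r,s}(\hg)$, and $\Phi^{-1}\ot1$ restricts to an isomorphism between them. The brackets in 3.3 are lifts of their one-parameter versions. Rescaling $e_0$ and $f_0$ by mutually inverse units now gives (i).

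By Theorem \ref{th3}, $\hU\cong Z_0\ot W$ for a graded module $W$ that contains the scalars as a direct summand. This form is preserved by base change and by $\sharp$. Setting all $c_m=0$ identifies $W^\sharp$ with $\mathcal U_{r,s}(\hg)$. This proves (ii). \hfill$\Box$

\para{4.6} {\it Proof of Proposition \ref{exc}.} The identifications $U^\sharp=U_{r,s}(\hg)$ and $\hU^\sharp=\hU_{r,s}(\hg)$ do not require (N). It therefore suffices to find, in the one-parameter case over $R$, a homogeneous polynomial in the $E_i$ that is nonzero in $U$ and vanishes on substituting their proposed images. We have $[2]_q\ne0=[3]_q$, and \eqref{M1}, \eqref{M2} still hold.

Up to sign, the image of $E_0$ is $F_2\cdot Y_1=-F_1\cdot Y_2$. So the images of $y_1=E_1\cdot E_0$ and $y_2=E_2\cdot E_0$ are $\pm Y_2$ and $\pm Y_1$. By (D6), the images of $y_1^2y_2$, $y_1y_2y_1$ and $y_2y_1^2$ are linearly dependent.

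On the other hand, the Ore extension in the proof of Lemma \ref{low}, for $i=0$, still gives an embedding $\mathsf T(V)/J\subset U^+$. Here $y_j^*=v_{j,1}$. In degree $3\alpha_0+2\alpha_1+\alpha_2$, a basis of $\mathsf T(V)$ consists of the three words in $v_{1,1},v_{1,1},v_{2,1}$. The relation $S_{10}$ contributes nothing to $J$ in this degree, because $ES_{10}=0$ and $V$ has no vector of degree $2\alpha_0+\alpha_2$. So $J$ is spanned there by $E^3S_{12}=[3]_q!\,E^{(3)}S_{12}=0$. Hence $y_1^2y_2$, $y_1y_2y_1$ and $y_2y_1^2$ are linearly independent in $U$. \hfill$\Box$

\end{document}
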